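# A rising threshold suffices: a short proof for matching in random-order streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farhadi, Hajiaghayi, Mai, Rao and Rossi proved that one deterministic semi-streaming pass over a randomly ordered bipartite graph finds a $(3/5-o(1))$-approximate maximum matching with high probability. We give a short proof using a greedy algorithm: in the $i$-th block of the stream, keep an edge if the current degrees of its endpoints sum to less than $i$. No edge is ever deleted. The ratio $3/5$ follows from one counting inequality and König's theorem. Summing the same inequality over all blocks gives $2/3-o(1)$ in general graphs.

## 1. Introduction

The $m$ edges of a simple $n$-vertex graph $G=(V,E)$ arrive in uniformly random order. A *semi-streaming* algorithm reads them once and uses $n\operatorname{polylog} n$ space. We write $\mu(\cdot)$ for the maximum matching size. As in [6, 9], the algorithm knows $n$ and $m$; Section 6 removes the need to know $m$.

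### Previous results

In adversarial order, the greedy ratio $1/2$ is optimal, as shown by Assadi, Jiang and Xiang [4]. In random order, Konrad, Magniez and Mathieu [13] first beat $1/2$, and their ratio was improved in [10, 12]. Assadi et al. [1] reached $2/3-\varepsilon$, but with $\tilde O(n^{1.5})$ space.

The main theorem of Farhadi et al. [9, Theorem 1.1] gives a deterministic semi-streaming algorithm with ratio $3/5-o(1)$ on bipartite graphs, with high probability. They also show that a bipartite ratio $p$ yields $2p/(2p+1)-o(1)$ in general graphs, and hence obtain $6/11-o(1)$ there [9, Theorems 1.2 and 1.3]. Their bipartite proof is a case analysis of a recursive search for augmenting paths of lengths three and five.

Bernstein [6] then obtained $2/3-\varepsilon$ deterministically in all graphs. Assadi and Behnezhad [2] improved this to $2/3+\varepsilon_0$ for a small constant $\varepsilon_0$. Farhadi, Hajiaghayi and Mahdavi [8] recently gave a randomized $(1-\varepsilon)$-approximation; the first version of their paper gave a deterministic ratio of $0.71295$.

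The simplest previous proof of the $3/5$ theorem that we know is Bernstein's. It rests on the edge-degree constrained subgraph (EDCS) of Bernstein and Stein [7].

### What is new

**Theorem.** Let $n\ge16$ and $T=\lceil\log_2 n\rceil$. The deterministic, single-pass, polynomial-time algorithm of Section 2 uses $O(n\log^4 n)$ words of memory. With probability $1-n^{-\Omega(\log n)}$, it outputs a matching of size at least

- **(a)** $(3/5-4/T)\,\mu(G)$, if $G$ is bipartite;
- **(b)** $(2/3-O(1/\log T))\,\mu(G)$, for every $G$.

Part (a) is the main theorem of [9] at full strength, and its proof is complete at the end of Section 4. Part (b) implies the other two theorems of [9] as stated, because $6/11<2/3$ and $2p/(2p+1)\le2/3$ for $p\le1$.

The ratios are not new. The contribution is the algorithm and its analysis. For comparison, Bernstein's proof has five ingredients:

| Ingredient of [6] | In this paper |
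|---|---|
| Deleting overfull edges, with a potential function bounding the number of changes | Not needed: nothing is deleted |
| A lemma turning part of the stored graph into an EDCS of an auxiliary graph | Not needed |
| The EDCS approximation theorem, quoted from [3] | Replaced by the direct count in Section 4 |
| An adaptive stopping rule and its sampling analysis | A fixed schedule and a union bound |
| Most of a maximum matching arrives late | Unchanged |

For general graphs, the EDCS theorem is proved using the Lovász Local Lemma in [3], and by following augmenting paths through the Gallai–Edmonds decomposition in [5]. Here the Tutte–Berge formula and a telescoping sum suffice.

**Borrowed ideas.** Testing the degree sum of an edge comes from [7], and sums of squared degrees appear in EDCS analyses such as [3]. Learning a test on a prefix and storing the later edges that pass it is the framework of [6, 9, 10, 12]. Lemma 1(i) is a union bound in the style of [14], and Lemma 1(ii) follows [6].

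### Classical tools

We use three textbook facts. The third is needed only for part (b).

- **Chernoff bounds**, which also hold for sampling without replacement [11]. Let $Z$ count the edges of a fixed set that land in a fixed set of stream positions, and let $\lambda=\mathbb E Z$. Then $\Pr[Z\le\lambda/2]\le e^{-\lambda/8}$ and $\Pr[Z\ge2\lambda]\le e^{-\lambda/3}$.
- **König's theorem** [15]. A bipartite graph $K$ has a vertex cover of size $\mu(K)$.
- **The Tutte–Berge formula** [15]. Every graph $K$ has a vertex set $S$ with $\mu(K)=|S|+\sum_Q\lfloor |Q|/2\rfloor$, where $Q$ ranges over the vertex sets of the components of $K-S$.

## 2. The algorithm

If $m\le nT^3$, store the whole graph and output a maximum matching. Otherwise let $b=\lceil m/T^2\rceil$, so that $m/T^2\le b\le2m/T^2$. Split the stream into $T$ *blocks* of $b$ edges each, followed by the *tail*.

Start with $H=\varnothing$, and let $d(v)$ denote the current degree of $v$ in $H$.

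> 1. For $i=1,\dots,T$: read block $i$, adding each edge $uv$ to $H$ if $d(u)+d(v)<i$. At the end of the block, save the degree vector as $d_i$.
> 2. Keep a tail edge $uv$ if $d_i(u)+d_i(v)<i$ for some $i$.
> 3. Output a maximum matching of $K$, the union of $H$ and the kept tail edges.

Let $H_i$ be $H$ at the end of block $i$, and let $h_i=|H_i|$. The test in step 1 ensures $d_i(v)\le i$ for every $v$. In particular, $|H|\le nT/2$.

## 3. The use of random order

**Lemma 1.** With probability at least $1-T2^{-n}-e^{-T^2/6}$, both of the following hold:

- (i) $|K|\le9nT^4$;
- (ii) the tail contains a matching of size at least $(1-4/T)\mu(G)$.

*Proof.* (i) For $1\le i\le T$ and $x\in\{0,\dots,T\}^V$, let
$$F(i,x)=\{uv\in E:\ x_u+x_v<i\}.$$
If $|F(i,x)|\ge8nT^3$, then block $i$ contains at least $8nT$ edges of this set in expectation. It therefore contains more than $4nT$ of them, except with probability $e^{-nT}$. By a union bound, this holds for all such pairs $(i,x)$ at once, except with probability $T(T+1)^ne^{-nT}\le T2^{-n}$.

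Now take $x=d_i$. Degrees only grow, so every edge of $F(i,d_i)$ in block $i$ passed the test on arrival and belongs to $H$. There are at most $nT/2$ such edges, so $|F(i,d_i)|<8nT^3$. Since $K\subseteq H\cup\bigcup_iF(i,d_i)$, claim (i) follows.

(ii) Fix a maximum matching of $G$. Its endpoints cover all edges, so $\mu(G)\ge m/(2n)>T^3/2$. The blocks form a fraction of the stream between $1/T$ and $2/T$. The expected number of matching edges in the blocks is thus between $T^2/2$ and $2\mu(G)/T$. The actual number is at most $4\mu(G)/T$, except with probability $e^{-T^2/6}$. ∎

To make the memory bound hold for every order, stop storing edges once $9nT^4$ are stored. On the event of Lemma 1 this changes nothing, so we analyze the algorithm without the cap. The saved degree vectors take $nT$ further words. Step 3 takes polynomial time and space linear in $n+|K|$ by standard matching algorithms.

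The remaining lemmas hold for every order of the stream.

## 4. The ratio 3/5

By step 2, every discarded tail edge $uv$ satisfies
$$d_i(u)+d_i(v)\ge i\qquad\text{for all } i=1,\dots,T. \tag{1}$$

An edge accepted early may end with degree sum as large as $2T$. We do not repair this by deleting it. Instead we use the fact that early edges add little to the sum of squared degrees.

**Lemma 2.** For every $i$,
$$\sum_v d_i(v)^2+2\sum_{j<i}h_j\ \le\ 2i\,h_i. \tag{2}$$

*Proof.* An edge $uv$ accepted in block $j\le i$ raises the sum of squared degrees by $2(d(u)+d(v)+1)\le2j$. It is also counted in the $i-j$ terms $h_j,\dots,h_{i-1}$. So each of the $h_i$ edges contributes at most $2j+2(i-j)=2i$ to the left side. ∎

**Lemma 3.** If $G$ is bipartite and $M$ is a matching in the tail, then $\mu(K)\ge\frac{3T-2}{5T-2}\,|M|$.

*Proof.* Let $C$ be a vertex cover of $K$ with $|C|=\mu(K)$. Let $k$ be the number of edges of $M$ with no endpoint in $C$, so that $|M|\le|C|+k$.

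These $k$ edges are vertex-disjoint and were discarded, so they satisfy (1). Also, each edge of $H$ has at most one endpoint outside $C$. Hence
$$h_j\ \ge\sum_{v\notin C}d_j(v)\ \ge\ kj\quad\text{for all }j,
\qquad\text{and}\qquad
\sum_{v\notin C}d_T(v)^2\ \ge\ \frac{kT^2}{2},$$
where the last bound uses $x^2+y^2\ge(x+y)^2/2$. Since $C$ covers $H$, we also have
$$2T\,h_T\ \le\ \sum_{v\in C}2T\,d_T(v)\ \le\ T^2|C|+\sum_{v\in C}d_T(v)^2 .$$

Substitute these three bounds into (2) with $i=T$. The squares over $C$ cancel, leaving
$$\frac{kT^2}{2}+kT(T-1)\ \le\ T^2|C| .$$
Thus $k\le\frac{2T}{3T-2}|C|$, and $|M|\le\frac{5T-2}{3T-2}|C|$. ∎

**Proof of Theorem (a).** On the event of Lemma 1, apply Lemma 3 to the matching from part (ii). This gives
$$\mu(K)\ge\Big(\frac35-\frac1T\Big)\Big(1-\frac4T\Big)\mu(G)\ge\Big(\frac35-\frac4T\Big)\mu(G).\qquad∎$$

## 5. The ratio 2/3 in all graphs

Lemma 3 used (2) only for $i=T$. Using it for every $i$ gives a better ratio for the same algorithm.

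**Lemma 4.** For any graph $G$ and any matching $M$ in the tail,
$$|M|\le\Big(\frac32+\frac{42}{\ln T}\Big)\mu(K).$$

*Proof.* Put $\nu=\mu(K)$ and $D=|M|-\frac32\nu$. We may assume $D\ge0$.

**Step 1: a substitute for the vertex cover.** Take $S$ from the Tutte–Berge formula for the graph $(V,K)$. Call a component of $K-S$ *small* if it has at most five vertices, and *large* otherwise. Set $z_v=1$ on $S$, $z_v=\frac12$ on large components, and $z_v=0$ on small components.

Call an edge of $G$ *internal* if both its endpoints lie in the same small component. Every non-internal edge $uv$ of $K$ has $z_u+z_v\ge1$. A small component $Q$ spans at most $\binom{|Q|}2\le5\lfloor|Q|/2\rfloor$ edges, so there are at most $5\nu$ internal edges. Therefore
$$\sum_vz_v\,d_i(v)\ \ge\ h_i-5\nu\qquad\text{for all }i. \tag{3}$$

**Step 2: one inequality per block.** Fix $i$ and define
$$y_v=\frac{2d_i(v)}{i},\qquad c_v=z_v+\frac{(y_v-z_v)^2}{2}.$$
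Clearly $c_v\ge z_v\ge0$. Since $t^2/2\ge t-\frac12$ for all real $t$, we also have $c_v\ge y_v-\frac12$.

It follows that $c_u+c_v\ge1$ for every non-internal edge $uv\in M$. If $uv\in K$, use the first bound. Otherwise use the second bound and (1). Counting the internal edges of $M$ separately and expanding $\sum_v c_v$, we get
$$|M|\ \le\ \sum_{Q\text{ small}}\Big\lfloor\frac{|Q|}2\Big\rfloor+\sum_v\Big(z_v+\frac{z_v^2}2\Big)+\sum_v\Big(\frac{y_v^2}2-y_vz_v\Big).$$

In the middle sum, each vertex of $S$ contributes $\frac32$. Each large component $Q$ contributes
$$\tfrac58|Q|\le\tfrac34(|Q|-1)\le\tfrac32\lfloor|Q|/2\rfloor,$$
because $|Q|\ge6$. So the first two sums total at most $\frac32\nu$, and the last sum is at least $D$.

Write $s_i=h_1+\dots+h_i$ and $s_0=0$. Multiplying by $i^2/2$ and applying (2) and (3) gives
$$\begin{aligned}
\frac{i^2D}{2}\ &\le\ \sum_vd_i(v)^2-i\sum_vz_v\,d_i(v)\\
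&\le\ (2i\,h_i-2s_{i-1})-i(h_i-5\nu)\\
&=\ i\,s_i-(i+2)s_{i-1}+5\nu i .
\end{aligned}$$

**Step 3: telescoping.** Divide by $i(i+1)(i+2)$, and use $(i+1)(i+2)\le6i^2$ on the left:
$$\frac{D}{12\,i}\ \le\ \frac{s_i}{(i+1)(i+2)}-\frac{s_{i-1}}{i(i+1)}+\frac{5\nu}{(i+1)(i+2)} .$$
Summing over $i=1,\dots,T$ yields
$$\frac{D\ln T}{12}\ \le\ \frac{s_T}{(T+1)(T+2)}+\frac{5\nu}2 .$$

The graph $H_j$ has maximum degree at most $j$, and it is covered by the $2\nu$ endpoints of a maximum matching of $K$. Hence $h_j\le2\nu j$ and $s_T\le\nu T(T+1)$. The right side is therefore at most $7\nu/2$, so $D\le42\nu/\ln T$. ∎

**Proof of Theorem (b).** On the event of Lemma 1, Lemma 4 gives
$$\mu(K)\ \ge\ \frac{1-4/T}{3/2+42/\ln T}\,\mu(G)=\Big(\frac23-O\Big(\frac1{\log T}\Big)\Big)\mu(G).\qquad∎$$

## 6. Remarks

**Unknown stream length.** The proof uses only that $m/T^2\le b\le2m/T^2$. When $m>nT^3$, some power of two satisfies this. Run one capped copy of the algorithm for each power of two $b\le n^2$, and also store the first $nT^3$ edges. Output a maximum matching of all stored edges. The guarantees are unchanged, and the memory grows by a factor $O(\log n)$.

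**Error terms.** The error in part (a) is $O(1/\log n)$, as in [9]. The error in part (b) is $O(1/\log\log n)$. This suffices for all three theorems of [9], but Bernstein's algorithm approaches $2/3$ with a better tradeoff between space and accuracy.
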